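\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cK}{\mathcal K}
\newcommand{\T}{^{\mathsf T}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\spex}{spex}

\begin{document}

\title{Nikiforov's consecutive cycle problem for every chromatic number and a spectral bandwidth theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $\rho(G)$ for the spectral radius of an $n$-vertex graph $G$. For every $r\ge2$ and $0<\kappa\le1$, we determine asymptotically the spectral radius, and also the number of edges, needed to force the $(r-1)$th power of a cycle of each length $g$ with $r(r-1)<g\le\kappa n$. The same conditions force every $r$-colorable graph on $\kappa n$ vertices with bounded degree and sublinear bandwidth. If $\rho(G)$ merely exceeds the spectral radius of the $r$-partite Tur\'an graph, we obtain all lengths $g\equiv0,1\pmod r$ up to $(\kappa_r-\varepsilon)n$, where $\kappa_r=\frac12(2r-1-\sqrt{4r^2-8r+5})$ is best possible. The case $r=2$ of this last statement is the recent solution of Nikiforov's problem by Ning and Zhai. The proof attaches a tight component of $r$-cliques to every vertex weighting above the Tur\'an density, in a way that is preserved by symmetrization.
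\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs are finite and simple, except that the patterns of Section \ref{sec:extraction} may have loops. We write $n(G)$, $e(G)$ and $\rho(G)$ for the order, size and adjacency spectral radius of $G$. The join of $G$ and $H$ is $G\vee H$, and $T_{n,r}$ is the $r$-partite Tur\'an graph of order $n$. The $k$th powers $P_g^k$ and $C_g^k$ arise from the path and the cycle on $g$ vertices by joining all pairs at distance at most $k$. A vertex ordering $u_1,\dots,u_g$ has \emph{bandwidth} at most $b$ if $|i-j|\le b$ for every edge $u_iu_j$. The largest size and spectral radius of an $F$-free graph of order $n$ are $\ex(n,F)$ and $\spex(n,F)$.

Woodall \cite{Woodall} determined how many edges force cycles of all lengths up to a given bound. In particular, more than $n^2/4$ edges force all lengths up to about $n/2$. Nikiforov \cite{Nik08} asked for the largest $C$ such that $\rho(G)>\rho(T_{n,2})$ forces all lengths up to $(C-o(1))n$, and proved $C\ge1/320$. After improvements to $1/160$ \cite{NingPeng}, $1/7$ \cite{ZhaiLin}, $1/4$ \cite{LiNing} and $1/3$ \cite{Zhang}, Ning and Zhai \cite{NingZhai} proved that $C=(3-\sqrt5)/2$.

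These results concern the first of the Tur\'an thresholds. At the threshold given by $T_{n,r}$, the role of cycles is played by the powers $C_g^{r-1}$. For $g>r(r-1)$, such a power has chromatic number $r$ if $r\mid g$, and $r+1$ otherwise. This leads to the following question.

\begin{problem}\label{prob:main}
Let $r\ge2$ and $0<\kappa\le1$. How large must $\rho(G)$, or $e(G)$, be to ensure that an $n$-vertex graph $G$ contains $C_g^{r-1}$ for every $g$ with $r(r-1)<g\le\kappa n$?
\end{problem}

Minimum degree conditions are well understood. Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS} treated powers of Hamilton cycles, and Allen, B\"ottcher and Hladk\'y \cite{ABH} and Hng \cite{Hng} treated shorter lengths. The bandwidth theorem of B\"ottcher, Schacht and Taraz \cite{BST} covers spanning graphs of bounded degree and sublinear bandwidth. On the spectral side, there are results for powers of cycles of fixed length \cite{DuanLu}, for a fixed number of disjoint cliques \cite{NWK}, for sparse spanning graphs \cite{LiuNing}, and for even cycles of small linear length \cite{KLSWZ}. Edge conditions for linearly many disjoint triangles and copies of $K_4$ were found in \cite{ABHP} and \cite{HHLZ}.

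In this paper we solve Problem \ref{prob:main} asymptotically for all $r$ and $\kappa$. Throughout, put $\theta=1-1/r$. For $0\le m\le1$ let $\phi_0(m)=m$, and for $t\ge1$ let $\phi_t(m)$ be the largest root $\lambda$ of
\begin{equation}\label{eq:phi}
(1-m)(\lambda-m)=t\lambda(1-\lambda).
\end{equation}
Define
\[
\Lambda_r(\kappa)=\max\Big\{\theta,\ \max_{0\le t\le r-1}\phi_t\Big(\frac{(r-t)\kappa}{r}\Big)\Big\}.
\]
Let $\Pi_r(\kappa)$ be the maximum of $\theta$ and those of the following terms that apply:
\begin{align}
&1-\frac1t\Big(1-\frac{(r-t)\kappa}{r}\Big)^2 &&\text{for }1\le t\le r-1,\label{eq:E1}\\
&\theta+\frac{(2\kappa-1)^2}{r} &&\text{if }\ \frac12\le\kappa\le\frac{r}{2r-2},\label{eq:E2}\\
&\theta+r(\kappa-\theta)^2 &&\text{if }\ \kappa\ge\theta.\label{eq:E3}
\end{align}

Call $F$ an \emph{$(r,D,b)$-graph} if it has maximum degree at most $D$, an ordering of bandwidth at most $b$, and a proper coloring with colors $0,1,\dots,r$ in which color $0$ occurs only among the first $b$ vertices. The use of a rare extra color comes from \cite{BST}. The definition includes every $r$-colorable graph of maximum degree at most $D$ and bandwidth at most $b$.

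\begin{theorem}\label{thm:main}
For all $r\ge2$, $D\ge1$ and $\varepsilon>0$ there are $\beta>0$ and $n_0$ with the following property. Let $0<\kappa\le1$, and let $G$ be a graph of order $n\ge n_0$ with
\[
\rho(G)\ge(\Lambda_r(\kappa)+\varepsilon)n\qquad\text{or}\qquad e(G)\ge(\Pi_r(\kappa)+\varepsilon)\frac{n^2}{2}.
\]
Then $G$ contains every $(r,D,\beta n)$-graph with at most $\kappa n$ vertices.
\end{theorem}

Both functions are best possible for every $\kappa$, by the next statement.

\begin{corollary}\label{cor:cycles}
Fix $r\ge2$. Uniformly over all $g$ with $r(r-1)<g\le n$ and $r\nmid g$,
\[
\spex(n,C_g^{r-1})=\big(\Lambda_r(g/n)+o(1)\big)n,\qquad
\ex(n,C_g^{r-1})=\big(\Pi_r(g/n)+o(1)\big)\frac{n^2}{2}.
\]
Put $\kappa_r=\frac12\big(2r-1-\sqrt{4r^2-8r+5}\big)$. The two formulas also hold when $r\mid g$, and with $P_g^{r-1}$ in place of $C_g^{r-1}$, provided that $g\ge\kappa_rn$ in the first and $g\ge n/2$ in the second.
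\end{corollary}

We do not determine the extremal functions of the shorter $r$-colorable powers, which are not needed for Problem \ref{prob:main}. As another application, planar graphs of bounded degree are $4$-colorable and have sublinear bandwidth \cite{BPTW}. Hence $\rho(G)\ge(\frac34+\varepsilon)n$ forces all such graphs on at most $\frac12(7-\sqrt{37})n$ vertices. Disjoint copies of $K_4$ show that this constant is sharp.

Our second theorem has no error term in its hypothesis on $G$. It extends the color-critical edge theorem of Simonovits \cite{Sim}, and its spectral form due to Nikiforov \cite{Nik09}, to graphs of linear order with the optimal constant.

\begin{theorem}\label{thm:threshold}
For all $r\ge2$, $D\ge1$ and $\varepsilon>0$ there are $\beta>0$ and $n_0$ with the following property. Let $n\ge n_0$, and let $F$ have maximum degree at most $D$ and bandwidth at most $\beta n$. Suppose that $F$ has an $r$-coloring with at most one monochromatic edge and with all color classes of size at most $(1/r-\varepsilon)n$. Then an $n$-vertex graph $G$ contains $F$ in each of the following cases:

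(i) $\rho(G)>\rho(T_{n,r})$ and $n(F)\le(\kappa_r-\varepsilon)n$;

(ii) $e(G)>e(T_{n,r})$ and $n(F)\le(\frac12-\varepsilon)n$.

\noindent The constants $\kappa_r$ and $\frac12$ are best possible.
\end{theorem}

The theorem applies to $C_g^{r-1}$ when $g\equiv0,1\pmod r$: color the cycle periodically, and repeat the last color once if $g\equiv1$. Since $\kappa_2=(3-\sqrt5)/2$, the theorem of Ning and Zhai is part (i) with $r=2$ and $F=C_g$.

Section \ref{sec:methods} outlines the proof. Section \ref{sec:prelim} contains the regularity tools, the extremal constructions and the embedding lemmas. The main step, finding a large connected tiling, is in Section \ref{sec:extraction}. Theorems \ref{thm:main} and \ref{thm:threshold} are proved in Sections \ref{sec:powers} and \ref{sec:threshold}.

\section{Proof Methods}\label{sec:methods}

Ning and Zhai \cite{NingZhai} find a large connected matching in the reduced graph by a theorem of Feng, Yu and Zhang \cite{FYZ}, and turn it into cycles by the method of \L uczak \cite{Luczak}. For general $r$, the matching is replaced by a tiling with $r$-cliques from one tight component, as in \cite{ABH,Hng}. Such a tiling, together with an $(r+1)$-clique, suffices to embed graphs of small bandwidth. This is the principle behind the Hamilton frameworks of Lang and Sanhueza-Matamala \cite{LS}, and we include a short proof of the non-spanning version that we use.

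The difficulty is to find the tiling. When $r=2$, one may pass to a component of largest spectral radius. When $r\ge3$, tight components share vertices, and no single one need carry the spectral radius. We show instead that every vertex weighting of edge density greater than $\theta$ determines a tight component, and that this component does not change when the weighting is deformed above that density (Lemma \ref{lem:main-component}).

We can therefore fix a fractional cover of this one component and move weight as Motzkin and Straus \cite{MS} did, while preserving the cost of the cover. For symmetrization under several constraints, compare F\"uredi and Maleki \cite{FM}. The non-edges of an optimal graph turn out to form a bipartite graph with nested neighborhoods, a structure known from graphs with two nonnegative eigenvalues \cite{Oboudi}. This reduces the problem to two explicit families.

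At the exact Tur\'an threshold we use a vertex deletion argument in the manner of \cite{Nik08}. Either the density can be raised above $\theta$, or almost all degrees are large. In the latter case every tight component is large, and an edge lying in many $(r+1)$-cliques serves as the critical edge.

\section{Preliminaries}\label{sec:prelim}

We treat both problems together. In the \emph{spectral case}, put $\Phi(G)=\rho(G)/n(G)$, $f=\Lambda_r$ and $\kappa^*=\kappa_r$. In the \emph{edge case}, put $\Phi(G)=2e(G)/n(G)^2$, $f=\Pi_r$ and $\kappa^*=\frac12$. For a vector $z\ge0$ indexed by vertices, write $z(S)=\sum_{v\in S}z_v$ and $|z|=\sum_vz_v$.

\subsection{Regular pairs}

A pair $(U,V)$ of disjoint vertex sets is \emph{$\eta$-regular} if its edge density differs by less than $\eta$ from that of every pair $(X,Y)$ with $X\subseteq U$, $Y\subseteq V$, $|X|\ge\eta|U|$ and $|Y|\ge\eta|V|$. If the density is at least $d$, it follows that for each such $Y$ fewer than $\eta|U|$ vertices of $U$ have fewer than $(d-\eta)|Y|$ neighbors in $Y$.

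\begin{theorem}[Degree form of the regularity lemma, see \cite{KS}]\label{thm:reg}
Given $d,\eta\in(0,1)$ and $m_0$, there is $M_0$ such that every graph $G$ of sufficiently large order $n$ has a partition $V_0,V_1,\dots,V_N$ and a spanning subgraph $G'$ as follows:

(i) $m_0\le N\le M_0$, $|V_0|\le\eta n$, and $V_1,\dots,V_N$ have a common size $\ell$;

(ii) every vertex lies in at most $(d+\eta)n$ edges of $E(G)\setminus E(G')$;

(iii) in $G'$, the sets $V_1,\dots,V_N$ are independent, and each pair of them is $\eta$-regular with density $0$ or at least $d$.
\end{theorem}

The \emph{reduced graph} $R$ has vertices $1,\dots,N$, and its edges are the pairs of positive density. Suppose that $\eta\le d\le\frac14$. Deleting at most $2dn^2$ edges of $G$ leaves isolated vertices and a subgraph of the $\ell$-blow-up of $R$. The blow-up has spectral radius $\ell\rho(R)$, and the deleted edges form a graph of spectral radius at most $2\sqrt d\,n$. Since $\ell\le n/N$, in both cases we get
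\begin{equation}\label{eq:reduced}
\Phi(R)\ge\Phi(G)-2\sqrt d.
\end{equation}

\begin{lemma}\label{lem:greedy}
In this setting, let $0<\xi<1$ and $\eta\le\xi(d/2)^D/(D+2)$. Let $F$ have maximum degree at most $D$ and an ordering $u_1,\dots,u_g$ of bandwidth at most $b$, where $b\le\eta\ell$ is an integer. Let $\varphi:F\to R$ be a homomorphism, and let the sets $Y_i\subseteq V_{\varphi(u_i)}$ satisfy
\[
|Y_i|\ge\xi\ell+\big|\{k<i:\varphi(u_k)=\varphi(u_i)\}\big|.
\]
Then $F$ embeds in $G'$ with each $u_i$ placed in $Y_i$.
\end{lemma}

\begin{proof}
We embed $u_i$ at step $i$. Just before step $\max\{1,i-b\}$, let $X_i$ be the set of unused vertices of $Y_i$. At that time $|X_i|\ge\xi\ell$, and no neighbor of $u_i$ has been embedded.

At step $i$, choose an unused $y\in X_i$ having at least $(d-\eta)|X_k|$ neighbors in $X_k$ for every later neighbor $u_k$ of $u_i$. Replace each such $X_k$ by $X_k\cap N_{G'}(y)$. Every set is reduced at most $D$ times, so it keeps at least $(d/2)^D\xi\ell\ge(D+2)\eta\ell$ vertices. The degree requirements exclude at most $D\eta\ell$ vertices of $X_i$, and at most $b\le\eta\ell$ have been used since $X_i$ was created. Thus $y$ exists.
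\end{proof}

\subsection{Spectral properties and extremal constructions}

For $t\ge1$, the left side of \eqref{eq:phi} minus the right side is a convex quadratic in $\lambda$ that is nonpositive at $0$. Hence, for $\lambda\ge0$ and $0\le m<1$,
\begin{equation}\label{eq:criterion}
\lambda\le\phi_t(m)\quad\Longleftrightarrow\quad(1-m)(\lambda-m)\le t\lambda(1-\lambda).
\end{equation}
This also holds for $t=0$. It shows that $\phi_t(m)\ge m$ and that $\phi_t$ is nondecreasing.

\begin{lemma}\label{lem:f}
The function $f$ is continuous and nondecreasing on $[0,1]$, with $f(1)=1$. Moreover, $f(\kappa)=\theta$ if and only if $\kappa\le\kappa^*$.
\end{lemma}

\begin{proof}
Every term defining $f$ is continuous and nondecreasing on its range. The terms \eqref{eq:E2} and \eqref{eq:E3} start at the value $\theta$. For $r\ge3$, the term \eqref{eq:E2} ends at the value of \eqref{eq:E1} with $t=r-2$. This gives the first sentence.

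By \eqref{eq:phi}, for $t\ge1$ the inequality $\phi_t((r-t)\kappa/r)\le\theta$ is equivalent to
\[
\kappa\big(2r-1-(r-t)\kappa\big)\le r-1.
\]
This is most restrictive for $t=r-1$, when it says $\kappa\le\kappa_r$. As $\kappa_r<\frac12\le\theta$, the term with $t=0$ adds no condition. In the edge case, \eqref{eq:E1} at $\kappa=\frac12$ equals $1-(r+t)^2/(4r^2t)\le\theta$, while \eqref{eq:E2} exceeds $\theta$ as soon as $\kappa>\frac12$.
\end{proof}

\begin{theorem}\label{thm:constructions}
Let $r\le g\le n$ and $\kappa=g/n$. Each term other than $\theta$ in the definition of $f(\kappa)$ equals $\Phi(G)+o(1)$ for some $n$-vertex graph $G$ containing no $P_g^{r-1}$.
\end{theorem}

\begin{proof}
The graph $P_g^{r-1}$ contains $k=\lfloor g/r\rfloor$ disjoint $r$-cliques. For $1\le t\le r-1$ put $s=(r-t)k-1$ and $G=K_s\vee T_{n-s,t}$. Every $r$-clique of $G$ uses at least $r-t$ vertices of $K_s$, so $G$ does not contain $k$ disjoint ones. Its edge density is \eqref{eq:E1} up to $o(1)$. With $m=(r-t)\kappa/r$, the ratio $\rho(G)/n$ is, up to $o(1)$, the largest eigenvalue of
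\[
\begin{bmatrix}m&1-m\\ m&(1-m)(t-1)/t\end{bmatrix},
\]
which is $\phi_t(m)$. For $\phi_0(\kappa)$, take $K_{g-1}$ together with isolated vertices.

Now let $0\le y\le1/(r-1)$. Join a complete $(r-2)$-partite graph with parts of size $yn$ to the disjoint union of two cliques of sizes $yn$ and $(1-(r-1)y)n$, rounding as necessary. The edge density is $\theta+r(y-1/r)^2+o(1)$. Every $r$-clique has at least two vertices in one of the two cliques and none in the other. Consecutive $r$-cliques of a power of a path share $r-1$ vertices, so they all meet the same one of the two. Thus a power of a path has at most $ryn/2+O(1)$ vertices if $y\ge1/r$, and at most $(1-y)n+O(1)$ vertices if $y\le1/r$. Taking $y=2\kappa/r$ or $y=1-\kappa$, and isolating a bounded number of vertices, gives \eqref{eq:E2} and \eqref{eq:E3}.
\end{proof}

\subsection{An embedding lemma for tight components}

Call two $r$-cliques of a graph adjacent if they share $r-1$ vertices. The connected classes of $r$-cliques are the \emph{tight components}. All $r$-subsets of a clique lie in one tight component. A tight component is \emph{rich} if one of its members extends to an $(r+1)$-clique.

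A \emph{fractional tiling} of a tight component $\cK$ gives its members weights $y_K\ge0$ with $\sum_{K\ni v}y_K\le1$ for every vertex $v$. Let $\nu^*(\cK)$ be the largest possible total weight. A \emph{cover} of $\cK$ is a vector $c\ge0$ on the vertices with $c(K)\ge1$ for all $K\in\cK$. By linear programming duality, $\nu^*(\cK)$ is the minimum of $|c|$ over all covers.

\begin{lemma}\label{lem:hom}
Given $r$, $M_0$ and $\xi>0$, there is $\beta>0$ such that the following holds for all integers $1\le b\le\beta n$. Let $\cK$ be a tight component of a graph $R$ of order at most $M_0$, and let $\{v_1,\dots,v_r\}\in\cK$. Let $F$ be an $(r,D,b)$-graph of order at most $n$. If color $0$ is used, assume that $v_1,\dots,v_r$ have a common neighbor $v_0$. Put $s=n(F)/r$ if $\cK$ is rich, and otherwise let $s$ be the size of the largest color class.

Then there is a homomorphism $\varphi:F\to R$ that sends each vertex of color $i$ among the first $b$ vertices to $v_i$, and satisfies
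\[
|\varphi^{-1}(v)|\le\frac{s}{\nu^*(\cK)}+\frac{\xi n}{M_0}\qquad\text{for all }v\in V(R).
\]
\end{lemma}

\begin{proof}
Form a graph on the orderings $T=(T_1,\dots,T_r)$ of members of $\cK$, joining two of them if they differ in exactly one coordinate. Let $\Gamma$ be the component of $(v_1,\dots,v_r)$. Every component contains an ordering of every member of $\cK$. Inside an $(r+1)$-clique, any two coordinates can be exchanged in three steps. Hence $\Gamma$ contains all orderings when $\cK$ is rich.

Fix an integer $M>16M_0^3/\xi^2$. Cut $F$ into blocks of $b$ consecutive vertices, the last possibly shorter. If $\beta\le1/M$, the blocks can be grouped into at most $M$ intervals of at most $2n/M$ vertices each. Let $y$ be an optimal fractional tiling. For each interval independently, pick $K\in\cK$ with probability $y_K/\nu^*(\cK)$, and then pick $T$ uniformly from the orderings of $K$ in $\Gamma$. Provisionally send the vertices of color $i\ge1$ in that interval to $T_i$.

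The number of vertices sent to $v$ has mean at most $\sum_{K\ni v}sy_K/\nu^*(\cK)\le s/\nu^*(\cK)$ and variance at most $4n^2/M$. By Chebyshev's inequality, for some outcome none of these numbers exceeds its mean by more than $\xi n/(2M_0)$.

Now give the first two blocks the tuple $(v_1,\dots,v_r)$. For each later block, move one step from the tuple of the preceding block along a shortest path in $\Gamma$ toward the tuple of the current interval, or stay if it has been reached. Let $\varphi$ send color $i\ge1$ in each block to the $i$th entry of its tuple, and send color $0$ to $v_0$. Every edge lies within one block or two consecutive blocks, whose tuples differ in at most one coordinate. Neighbors of vertices of color $0$ lie in the first two blocks. Therefore $\varphi$ is a homomorphism. It differs from the provisional map on at most $M(M_0^r+2)b$ vertices, which is at most $\xi n/(2M_0)$ for small $\beta$.
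\end{proof}

\section{Extraction of a connected tiling}\label{sec:extraction}

The aim of this section is the following theorem, which holds for graphs of every order.

\begin{theorem}\label{thm:tiling}
Let $0<\kappa<1$. Every graph $R$ of order $N$ with $\Phi(R)>f(\kappa)$ has a rich tight component $\cK$ with $\nu^*(\cK)>\kappa N/r$.
\end{theorem}

Fix $\kappa$ and put $\gamma=\kappa/r$.

\subsection{The main component of a weighting}

For a graph $H$ with adjacency matrix $A$, define
\[
\Omega(H)=\big\{z\in\mathbb R_{\ge0}^{V(H)}:\ z\T Az>\theta|z|^2\big\}.
\]
If $H'$ is a subgraph of $H$, extension by zeros gives $\Omega(H')\subseteq\Omega(H)$. Call $z\in\Omega(H)$ \emph{complete} if its support is a clique. In that case $z\T Az=|z|^2-\sum z_v^2$, so the support has at least $r+1$ vertices.

Every $z\in\Omega(H)$ is joined by a path in $\Omega(H)$ to a complete vector. Indeed, if $u,v$ are nonadjacent vertices of the support, then $z\T Az$ is an affine function of the amount of weight moved from $u$ to $v$. We move in a direction in which it does not decrease until the support shrinks, and repeat.

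\begin{lemma}\label{lem:main-component}
For each graph $H$ there is a locally constant map $z\mapsto\cK_H(z)$ from $\Omega(H)$ to the rich tight components of $H$ such that

(i) if $z$ is complete, then $\cK_H(z)$ contains the $r$-subsets of its support;

(ii) if $H'$ is a subgraph of $H$ and $z\in\Omega(H')$, then $\cK_{H'}(z)\subseteq\cK_H(z)$.
\end{lemma}

\begin{proof}
Locally constant maps satisfying (i) also satisfy (ii), as one sees by following a path in $\Omega(H')$ to a complete vector. We construct them by induction on $n(H)$. There is nothing to do if $\Omega(H)$ is empty. Let $B$ be obtained from $A$ by subtracting $\theta$ from every entry, so that $\Omega(H)=\{z\ge0:z\T Bz>0\}$.

Suppose first that some $z\ge0$ makes every entry of $Bz$ positive. Then the complement of each neighborhood has weight less than $|z|/r$, so any set of at most $r$ vertices has a common neighbor. This property implies that there is only one tight component, by a separate induction on $r$ starting from the trivial case $r=1$. Indeed, the induction hypothesis applied to neighborhoods shows that the $r$-cliques through any given vertex lie in one tight component. Also, every edge extends to an $r$-clique, and $H$ is connected. So the constant map works.

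Otherwise, the minimax theorem gives a nonzero $y\ge0$ with $By\le0$. For $z\in\Omega(H)$ put
\[
s(z)=\min\{z_v/y_v:y_v>0\},\qquad \pi(z)=z-s(z)y.
\]
Writing $s=s(z)$ and $z'=\pi(z)\ge0$, we have
\[
z\T Bz=(z')\T Bz'+2s(z')\T By+s^2y\T By\le(z')\T Bz'.
\]
Thus $\pi$ maps $\Omega(H)$ continuously into $X=\bigcup_v\Omega(H-v)$.

For $z\in\Omega(H-v)$, let $L(z)$ be the tight component of $H$ that contains $\cK_{H-v}(z)$. On $\Omega(H-u)\cap\Omega(H-v)=\Omega(H-u-v)$ the two definitions agree, since both components contain $\cK_{H-u-v}(z)$. The finitely many sets $\Omega(H-v)$ are closed in $X$, so $L$ is locally constant on $X$. Set $\cK_H=L\circ\pi$. If $z$ is complete, then $\pi(z)$ is complete and its support lies in that of $z$. This gives (i).
\end{proof}

In particular, $\cK_H(z)$ is constant along paths in $\Omega(H)$, and so is unchanged by rescaling $z$.

\subsection{Two families of patterns}

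A \emph{pattern} is a graph, possibly with loops, whose vertices have weights $w_v\ge0$ of sum $1$. A loop is a diagonal entry $1$ of the adjacency matrix $A$. A \emph{test vector} is a vector $x\ge0$ with $\sum w_vx_v^2=1$; in the edge case only $x\equiv1$ is allowed. We write $z=wx$ for the coordinatewise product, and note that $|z|\le1$.

The \emph{value} of the pattern is the maximum of $z\T Az$ over all test vectors. In the spectral case it is the spectral radius of $AW$, where $W=\operatorname{diag}(w)$. A graph $R$ with uniform weights has value $\Phi(R)$. Adding edges or loops does not decrease the value. Merging vertices with identical rows of $A$, and adding their weights, does not change it.

\begin{lemma}\label{lem:sides}
Let the vertices of a pattern be partitioned into $Z,P,Q$, where $Z$ consists of at most $r-2$ loopless vertices and no edge joins $P$ to $Q$. For $z\ge0$ put $\Delta=z(Q)-z(P)$. Then
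\begin{equation}\label{eq:sides}
z\T Az\le\theta|z|^2+\Delta^2/2.
\end{equation}
If $z=wx$ for a test vector $x$, and if $z\T Az>\theta$ and $\Delta\ge0$, then $w(Q)>w(P)$.
\end{lemma}

\begin{proof}
With $\sigma=(z(P)+z(Q))/2$, the Cauchy--Schwarz inequality gives
\[
|z|^2-z\T Az\ge\sum_{v\in Z}z_v^2+2z(P)z(Q)=\sum_{v\in Z}z_v^2+2\sigma^2-\frac{\Delta^2}2\ge\frac{|z|^2}{r}-\frac{\Delta^2}2.
\]
For the second assertion, let $\chi$ equal $1$ on $Q$, $-1$ on $P$ and $0$ on $Z$. If $w(Q)\le w(P)$, then
\begin{align*}
1-|z|^2=\sum_vw_v(x_v-|z|)^2&\ge\Big(\sum_vw_v\chi_v(x_v-|z|)\Big)^2\\
&=\big(\Delta+|z|(w(P)-w(Q))\big)^2\ge\Delta^2.
\end{align*}
As $\theta\ge\frac12$, inequality \eqref{eq:sides} now gives $z\T Az\le\theta$, a contradiction.
\end{proof}

We need two families of patterns.

\smallskip\noindent\emph{Type I.} For some $1\le t\le r-1$, there are $t$ loopless vertices and one looped vertex, all pairwise adjacent. The looped vertex has weight $m\le(r-t)\gamma$.

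\smallskip\noindent\emph{Type II.} There are two nonadjacent looped vertices $p,q$ with $w_p\le w_q$, and $r-2$ loopless vertices adjacent to all others. For some $0\le t\le r-2$, the vertex $p$ and $t$ of the loopless vertices are called \emph{free}. The remaining vertices have total weight $m\le(r-t)\gamma$.

\begin{lemma}\label{lem:patterns}
Every pattern of type I or II has value at most $f(\kappa)$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the value. We may assume that $\lambda>\theta$. Put $j=r-t$.

\emph{Type I.} In the edge case, $\lambda\le1-(1-m)^2/t\le\Pi_r(\kappa)$. In the spectral case, scale a nonnegative $\lambda$-eigenvector $x$ of $AW$ so that $|z|=1$. Then $z_v=w_v/(\lambda+w_v)$ at each loopless vertex, and $z_v=m/\lambda$ at the looped one. By concavity,
\[
1\le\frac m\lambda+\frac{1-m}{\lambda+(1-m)/t}.
\]
This rearranges to the right side of \eqref{eq:criterion}, so $\lambda\le\phi_t(m)\le\Lambda_r(\kappa)$.

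\emph{Type II.} By compactness, assume that the weights maximize the value for the given $t$. Lemma \ref{lem:sides}, applied in whichever direction makes $\Delta\ge0$, shows that $w_p\ne w_q$. If $w_p=0$, then $t\ge1$ because $m<1$, and merging the nonfree vertices into one looped vertex gives type I. So assume that $0<w_p<w_q$. In the spectral case we may also assume that some loopless vertex has positive weight, since otherwise $\lambda=w_q\le\kappa$.

Put $z=w$ in the edge case. In the spectral case put $z=wx$, where $x\ge0$ satisfies $AWx=\lambda x$ and is scaled so that $|z|=1$. The vertices of positive weight then span a connected graph, so in both cases $z_v>0$ exactly when $w_v>0$. Write $\delta_v=(Az)_v$, $a=z_q$ and $b=z_p$. Then
\[
\delta_p=1-a,\qquad\delta_q=1-b,\qquad\delta_v=1-z_v\ \text{ for loopless }v.
\]
If $w_u>0$ and $\delta_v>\delta_u$, moving a little weight from $u$ to $v$ increases the value. In the edge case the derivative is $2(\delta_v-\delta_u)$. In the spectral case, with $x$ fixed, the derivative of $z\T Az/\sum w_ix_i^2$ is a positive multiple of $\delta_v^2-\delta_u^2$.

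Such moves are allowed among the free vertices. For a free loopless $v$, the move from $p$ to $v$ gives $z_v\ge a>0$, and the reverse move then gives $z_v=a$. In the same way $z_v=b$ for every nonfree loopless $v$. So the sum $\zeta$ of $z$ over the free vertices satisfies
\begin{equation}\label{eq:zeta}
\zeta=ta+b,\qquad1-\zeta=a+(j-2)b.
\end{equation}

In the spectral case $w_v\delta_v=\lambda z_v$. Summing over the free and the nonfree vertices gives
\[
(1-m)(1-a)=\lambda\zeta,\qquad m(1-b)=\lambda(1-\zeta).
\]
Hence $1-\lambda=(1-m)a+mb$ and $\lambda-m=t\lambda a/(1-b)$. By \eqref{eq:zeta} we have $\zeta\le1-a$, so $(1-m)a\le\lambda a\le m(1-b)$. Therefore
\[
(1-m)(\lambda-m)=t\lambda\Big((1-m)a+\frac{(1-m)ab}{1-b}\Big)\le t\lambda\big((1-m)a+mb\big)=t\lambda(1-\lambda).
\]
By \eqref{eq:criterion}, $\lambda\le\phi_t(m)\le\Lambda_r(\kappa)$.

In the edge case $0<b<a$, $m=1-\zeta$ and $1-\lambda=\zeta a+(1-\zeta)b$. There are three possibilities.
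\begin{itemize}
\item If $t=0$, then $a=1-(r-1)b$ and $\theta<m=1-b\le\kappa$. So $\lambda=\theta+r(m-\theta)^2\le\Pi_r(m)$.
\item If $j=2$, then $b=1-(r-1)a$, so $1/r<a<1/(r-1)$, and $a=m\le2\kappa/r$. So $\lambda=\theta+(ra-1)^2/r\le\Pi_r(ra/2)$.
\item If $t\ge1$ and $j\ge3$, then $1-\zeta\ge a+b\ge\zeta/t$. So $1-\lambda\ge\zeta(a+b/t)=\zeta^2/t\ge(1-j\gamma)^2/t$.
\end{itemize}
Since $\Pi_r$ is nondecreasing, $\lambda\le\Pi_r(\kappa)$ in each case.
\end{proof}

\subsection{Reduction to the two families}

\begin{proof}[Proof of Theorem \ref{thm:tiling}]
Suppose that every rich tight component of $R$ has $\nu^*\le\gamma N$. A \emph{configuration} $(H,w,x,c)$ consists of
\begin{itemize}
\item a simple graph $H$ of order at most $N$, with positive weights $w$ of sum $1$;
\item a test vector $x$ such that $z=wx$ satisfies $z\T Az>\theta$, so that $z\in\Omega(H)$;
\item a cover $c$ of $\cK_H(z)$ with $\sum c_vw_v\le\gamma$.
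\end{itemize}
Its value is $z\T Az$. With uniform weights, $R$ gives a configuration of value $\Phi(R)$.

The largest value $\lambda$ of a configuration is attained. To see this, take a maximizing sequence with a fixed $H$ and with $c\le1$, along which $w$, $\sqrt w\,x$ and $c$ converge. The limit of $z$ lies in $\Omega(H)$, so $\cK_H(z)$ is eventually equal to its value at the limit. Delete the vertices of limiting weight zero, using Lemma \ref{lem:main-component}(ii), and scale $x$ up if necessary.

Among configurations of value $\lambda$, choose one with the fewest vertices and, subject to this, the most edges. Then take $c$ to be an extreme point of the polyhedron of covers that minimizes $\sum c_vw_v$. We shall find a pattern of type I or II with value at least $\lambda$. As $\lambda\ge\Phi(R)>f(\kappa)$, this contradicts Lemma \ref{lem:patterns}.

\medskip\noindent\textbf{(i) Moving weight.} We claim that
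\begin{equation}\label{eq:negative}
(hx)\T A(hx)<0\quad\text{whenever }h\ne0\text{ and }\sum_vh_v=\sum_vc_vh_v=0.
\end{equation}
Replacing $w$ by $w+\tau h$ and rescaling $x$ gives a configuration for small $|\tau|$, because $\cK_H$ is locally constant. In the spectral case, optimality in each positive coordinate of $x$ gives $x_v(Az)_v=\lambda x_v^2$ for all $v$. With $\sigma=\sum h_vx_v^2$, the new value is therefore
\[
\frac{\lambda+2\lambda\sigma\tau+\tau^2(hx)\T A(hx)}{1+\sigma\tau}.
\]
Its derivative at $0$ vanishes, so $\sigma=0$ and no rescaling is needed. In the edge case the linear term vanishes as well. In both cases the new value is $\lambda+\tau^2(hx)\T A(hx)$.

If \eqref{eq:negative} fails, increase $\tau$ until some weight becomes zero. The vector $(w+\tau h)x$ stays in $\Omega(H)$, so its component does not change. Deleting the vertices of weight zero gives a smaller configuration of value at least $\lambda$, a contradiction.

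\medskip\noindent\textbf{(ii) The non-edges.} Let $\mathbf e_v$ denote the unit vector at $v$. By \eqref{eq:negative}, none of the following occurs.
\begin{itemize}
\item Two nonadjacent vertices $u,v$ have $c_u=c_v$. Here take $h=\mathbf e_u-\mathbf e_v$.
\item A vertex $v$ has non-neighbors $u,u'$ with $c_u<c_v<c_{u'}$. Here take $h=\mu\mathbf e_u+(1-\mu)\mathbf e_{u'}-\mathbf e_v$ with a suitable $0<\mu<1$.
\item There is an induced $4$-cycle with non-edges $uv$ and $u'v'$. For $h$ supported on it, the form in \eqref{eq:negative} is $2(h_ux_u+h_vx_v)(h_{u'}x_{u'}+h_{v'}x_{v'})$. Some $h\ne0$ satisfies the two constraints and makes the first factor zero.
\end{itemize}
Let $P$ be the set of vertices having a non-neighbor with a larger value of $c$. By the first two items, every non-edge has exactly one end in $P$, namely the end with the smaller value. So $P$ and $V(H)\setminus P$ are cliques. By the third item, the sets of non-neighbors outside $P$ of the vertices of $P$ are nested.

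If $H$ is not complete, choose $p\in P$ for which this set is smallest, call the set $Q$, and put $Z=V(H)\setminus(P\cup Q)$. Then $Q\ne\varnothing$, no edge joins $P$ to $Q$, both $Z\cup\{p\}$ and $Z\cup Q$ are cliques, and $c_q>c_p\ge0$ for all $q\in Q$.

\medskip\noindent\textbf{(iii) The cover.} Covering all $r$-subsets of a clique means that the $r$ smallest values of $c$ on it have sum at least $1$. If the distinct positive values of $c$ are varied slightly, this is one linear inequality in those values. In each case below, $\cK_H(z)$ consists of the $r$-subsets of one or two cliques. As $c$ is an extreme point, the corresponding inequalities that hold with equality must determine its positive values.

So for one clique, $c$ has a single positive value. For two cliques it has at most two, and if it has two, then the two inequalities are different and both hold with equality. Whenever $c$ has a single positive value and has $t$ zeros on one of the cliques, we have $t\le r-1$, the value is at least $1/(r-t)$, and hence
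\begin{equation}\label{eq:support}
w(\{v:c_v>0\})\le(r-t)\gamma.
\end{equation}

\medskip\noindent\textbf{Case 1: $H$ is complete.} Merge the support of $c$ into one looped vertex. By \eqref{eq:support} and $r\gamma<1$, this gives a pattern of type I.

\medskip\noindent\textbf{Case 2: $H$ is not complete and $|Z|\le r-2$.} Every tight component lies inside $Z\cup P$ or inside $Z\cup Q$. Since $c$ is minimal and positive on $Q$, the component $\cK_H(z)$ consists of the $r$-subsets of $Z\cup Q$, and $c=0$ on $P$.

Join $z$ to a complete vector by a path in $\Omega(H)$. By \eqref{eq:sides}, the quantity $\Delta$ never vanishes on the path. The final vector is supported in $Z\cup Q$ by Lemma \ref{lem:main-component}(i). Hence $\Delta>0$ at $z$, and Lemma \ref{lem:sides} gives $w(Q)>w(P)$.

Add all edges between $P$ and $Z$, merge each of $P$ and $Q$ into a looped vertex, and enlarge $Z$ to $r-2$ vertices with new vertices of weight zero. Declare $P$ and the zeros of $c$ in $Z$ to be free. By \eqref{eq:support}, the result has type II.

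\medskip\noindent\textbf{Case 3: $H$ is not complete and $|Z|\ge r-1$.} Now the $r$-subsets of $Z\cup\{p\}$ and of $Z\cup Q$ lie in a common tight component $\mathcal C$.

We first show that $P=\{p\}$. Otherwise add an edge $p'q$ with $p'\in P\setminus\{p\}$ and $q\in Q$. Each new $r$-clique has the form $K=S\cup\{p',q\}$ with $S\subseteq Z$. The set $K^*=S\cup\{p',p\}$ is an $r$-clique of $H$. It belongs to $\mathcal C$, and $c(K^*)<c(K)$. Any old $r$-clique adjacent to $K$ contains $S\cup\{p'\}$ or $S\cup\{q\}$, so it belongs to $\mathcal C$ too. Thus the new cliques join $\mathcal C$, no components merge, and $c$ still covers the component of $z$. This contradicts the maximality of $e(H)$.

Hence $\cK_H(z)$ consists of the $r$-subsets of $Z\cup\{p\}$ and of $Z\cup Q$. If $c$ has one positive value, then all its zeros lie in $Z\cup\{p\}$. We add the missing edges and finish as in Case 1.

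Suppose that $c$ has two positive values $\alpha_1<\alpha_2$. Let $Z_0,Z_1,Z_2$ be the parts of $Z$ on which $c$ equals $0,\alpha_1,\alpha_2$. Let $(k_0,k_1,k_2)$ and $(l_0,l_1,l_2)$ count these values among the $r$ smallest values on $Z\cup\{p\}$ and on $Z\cup Q$, respectively. By (iii) the two triples are different, and
\[
k_1\alpha_1+k_2\alpha_2=l_1\alpha_1+l_2\alpha_2=1.
\]
This forces $k_0\ne l_0$. Each of the two cliques has fewer than $r$ zeros, so all of them are counted. Hence $c_p=0$, $l_0=|Z_0|$ and $k_0=l_0+1$. It follows that $(k_2-l_2)(\alpha_2-\alpha_1)=\alpha_1$. Thus $k_2>l_2$, and so $k_1=|Z_1|$.

If $l_2\ge1$, then $l_1$ counts all vertices of value $\alpha_1$, and $l_1-k_1=k_2-l_2+1\ge2$ of them lie in $Q$. We could then shift a small amount of $c$ between two of these in either direction, contrary to extremality. Therefore $l_2=0$. Writing $t=|Z_0|$, $j=r-t$ and $i=k_2\ge1$, we obtain $\alpha_1=1/j$, $\alpha_2=(1+1/i)/j$ and $|Z_1|=j-1-i$.

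Merge $Q$ and $Z_2$ into looped vertices $q$ and $u$. The resulting pattern has value at least $\lambda$, and
\begin{equation}\label{eq:cost}
w(Z_1)+w_q+(1+1/i)w_u\le j\gamma.
\end{equation}
Add $\tau(1,\,i,\,-i-1)$ to $(w_p,w_u,w_q)$, where $\tau$ ranges over the closed interval on which these weights are nonnegative. This preserves the total weight and \eqref{eq:cost}. We claim that the value is at least $\lambda$ at one end of the interval.

In the edge case the value is a constant minus $w_p^2+2w_pw_q$, which is a convex function of $\tau$. In the spectral case the value is at least $w_q$, so we may assume that $w_q<\lambda$ on the whole interval. Put
\[
\psi=\frac{w_p}{\lambda}+\frac{\lambda}{\lambda-w_q},\qquad
\Sigma=\sum_{v\in Z_0\cup Z_1}\frac{w_v}{\lambda+w_v}+\frac{w_u}{\lambda}-\frac1\psi.
\]
Define a positive vector $y$ by
\[
y_v=\frac1{\lambda+w_v}\ \ (v\in Z_0\cup Z_1),\qquad y_u=\frac1\lambda,\qquad y_p=\frac1{\psi\lambda},\qquad y_q=\frac1{\psi(\lambda-w_q)}.
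\]
Then $|wy|=1+\Sigma$ and $AWy=\lambda y+\Sigma\mathbf 1$. By the Collatz--Wielandt bounds, the value is at least $\lambda$ if and only if $\Sigma\ge0$. With $\mu=(i+1)\lambda/(\lambda-w_q)^2\ge1/\lambda$, differentiation in $\tau$ gives
\[
\psi'=\frac1\lambda-\mu,\qquad\psi\psi''\ge2\mu^2\ge2(\psi')^2.
\]
So $1/\psi$ is concave and $\Sigma$ is convex. This proves the claim.

At the chosen end, one of the three weights is zero.
\begin{itemize}
\item If $w_p=0$, merge $Z_1\cup\{q,u\}$ into one looped vertex. By \eqref{eq:cost} we obtain type I.
\item If $w_q=0$, then \eqref{eq:cost} gives $w(Z_1)+w_u\le(j-1)\gamma$ or $w_u\le i\gamma$. In the first event, merging $Z_1\cup\{u\}$ gives type I with $t+1$ loopless vertices. In the second, the pattern already has type I with $r-i$ loopless vertices.
\item If $w_u=0$, then $|Z_0\cup Z_1|\le r-2$. Let $z$ now come from an optimal test vector of this pattern. If $z_q\le z_p$, then $z\T Az\le|z|^2-\sum_vz_v^2\le\theta$, which is false. So $z_q>z_p$, and Lemma \ref{lem:sides} gives $w_q>w_p$. Adding a loop at $p$, and vertices of weight zero as in Case 2, gives type II.
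\end{itemize}
This completes the proof.
\end{proof}

\section{Consecutive powers of cycles}\label{sec:powers}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:f}, choose $0<\xi<\frac14$ so that $f$ varies by at most $\varepsilon/2$ on intervals of length $4\xi$. Choose $d\le\frac14$ with $2\sqrt d<\varepsilon/2$, and put $\eta=\xi(d/2)^D/(D+2)$. Apply Theorem \ref{thm:reg} with $m_0=2$. Take $\beta\le\eta/(2M_0)$ small enough for Lemma \ref{lem:hom}, and put $b=\lfloor\beta n\rfloor\le\eta\ell$.

The hypothesis gives $f(\kappa)\le1-\varepsilon$, so $\kappa+4\xi<1$. By \eqref{eq:reduced} we have $\Phi(R)>f(\kappa+4\xi)$. Theorem \ref{thm:tiling} provides a rich tight component $\cK$ with $\nu^*(\cK)>(\kappa+4\xi)N/r$.

Let $F$ be an $(r,D,\beta n)$-graph with at most $\kappa n$ vertices. Apply Lemma \ref{lem:hom}, starting from a member of $\cK$ that extends to an $(r+1)$-clique. Since $s\le\kappa n/r$,
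\begin{equation}\label{eq:room}
\frac{s}{\nu^*(\cK)}\le(1-4\xi)\frac nN.
\end{equation}
As $\ell\ge(1-\xi)n/N$, the resulting homomorphism satisfies
\begin{equation}\label{eq:load}
|\varphi^{-1}(v)|\le(1-3\xi)\frac nN\le(1-2\xi)\ell\qquad\text{for every }v.
\end{equation}
Lemma \ref{lem:greedy}, with $Y_i=V_{\varphi(u_i)}$, embeds $F$ in $G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cycles}]
Write $g=kr+s$ with $0\le s\le r-1\le k$. Color the cycle with $s$ runs $0,1,\dots,r$ followed by $k-s$ runs $1,\dots,r$, and order its vertices as $1,g,2,g-1,\dots$. This shows that $C_g^{r-1}$ is an $(r,2r,2r^2)$-graph. Theorem \ref{thm:main} therefore gives all the upper bounds.

For the lower bounds, Theorem \ref{thm:constructions} accounts for every term except $\theta$. If $r\nmid g$, that term is supplied by $T_{n,r}$. If $g\ge\kappa^*n$, it is redundant by the proof of Lemma \ref{lem:f}.
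\end{proof}

\section{Color-critical graphs at the Tur\'an threshold}\label{sec:threshold}

The critical edge will be placed using the following result.

\begin{theorem}[Erd\H os \cite{Erdos}, Nikiforov \cite{Nik09}]\label{thm:joint}
For each $r\ge2$ there is $\omega_r>0$ such that, for all large $n$, every $n$-vertex graph $G$ with $e(G)>e(T_{n,r})$ or $\rho(G)>\rho(T_{n,r})$ has an edge contained in more than $\omega_rn^{r-1}$ cliques of order $r+1$.
\end{theorem}

\subsection{Tight components under a degree condition}

We cannot choose where this edge lies, so we need a bound on every tight component. Estimates of this kind go back to \cite{ABH,Hng}. In this section a vertex counts as one of its own non-neighbors.

\begin{lemma}\label{lem:degree}
Suppose that every vertex of $H$ has at most $k$ non-neighbors, and that $h=n(H)-(r-1)k$ satisfies $0<h\le k$. Then every tight component $\cK$ has $\nu^*(\cK)\ge h/2$. If $\cK$ is not rich, then $\nu^*(\cK)\ge h$.
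\end{lemma}

\begin{proof}
Let $c$ be a cover of $\cK$. Suppose first that $\cK$ is not rich, and choose $K\in\cK$ minimizing $c(K)$. For $v\in K$, the set $K\setminus\{v\}$ has at least $h$ common neighbors, and $c\ge c_v$ on all of them. These $r$ common neighborhoods are disjoint, since $K$ lies in no $(r+1)$-clique. Hence $|c|\ge hc(K)\ge h$.

In general, for an $i$-set $S$ contained in a member of $\cK$, let $U(S)$ be the set of vertices $u\notin S$ such that $S\cup\{u\}$ is contained in a member of $\cK$. If $i=r-1$, then $|U(S)|\ge h$. We claim that
\begin{equation}\label{eq:U}
|U(S)|\ge(r-1-i)h\qquad\text{for }0\le i\le r-2.
\end{equation}
Extend a member of $\cK$ containing $S$ to a maximal clique $M$, of order $m$. Let $X$ be the common neighborhood of $S$, so $|X|\ge h+(r-1-i)k$. Every vertex of $X$ has a non-neighbor in $M\setminus S$. A vertex of $X$ with at least $r-1$ neighbors in $M$ lies in $U(S)$, so each vertex of $X\setminus U(S)$ has at least $m-r+2$ non-neighbors in $M\setminus S$. Counting these pairs gives
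\[
|X|+(m-r+1)|X\setminus U(S)|\le(m-i)k.
\]
Hence $|X\setminus U(S)|\le k$, and \eqref{eq:U} follows from $k\ge h$.

Choose $v_1,\dots,v_r$ in turn, with $v_i$ minimizing $c$ on $U(\{v_1,\dots,v_{i-1}\})$. Their values satisfy $c_1\le\dots\le c_r$ and $\sum c_i\ge1$. At least $(r-i)h$ vertices have value at least $c_i$ for $i<r$, and at least $h$ have value at least $c_r$. With $c_0=0$, we conclude that
\[
|c|\ge h\sum_{i=1}^{r-1}(r-i)(c_i-c_{i-1})+h(c_r-c_{r-1})=h\Big(\sum_{i=1}^rc_i-c_{r-1}\Big)\ge\frac h2.\qedhere
\]
\end{proof}

\subsection{Placing the critical edge}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Choose $\xi$ small in terms of $r$ and $\varepsilon$, and then $d$ small in terms of $\xi$. Put $\eta=\xi(d/2)^D/(D+2)$ and apply Theorem \ref{thm:reg} with $m_0\ge2/\xi$. Finally take $\beta$ small and $n$ large. By \eqref{eq:reduced}, $\Phi(R)\ge\theta-3\sqrt d$.

After adding an isolated edge to $F$ if necessary and halving $\varepsilon$, we may assume that there is exactly one monochromatic edge $uu'$, and that it has color $r$. Reorder the vertices by the distance of their positions from that of $u$. With $b=5\lfloor\beta n\rfloor$, the new ordering has bandwidth at most $b$, and $u,u'$ and all their neighbors are among the first $b$ vertices.

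\medskip\noindent\textbf{Case 1: some induced subgraph $R'$ of $R$ has $n(R')\ge(1-\xi)N$ and $\Phi(R')>\theta$.}
Since $f(\kappa^*)=\theta$, Theorem \ref{thm:tiling} gives a rich tight component of $R'$ with $\nu^*>\kappa^*(1-\xi)N/r$. Recoloring $u$ with color $0$ makes $F$ an $(r,D,b)$-graph. As $n(F)\le(\kappa^*-\varepsilon)n$, inequality \eqref{eq:room} holds, and $F$ embeds as in Section \ref{sec:powers}.

\medskip\noindent\textbf{Case 2: there is no such subgraph.}
We first show that all but at most $\xi N$ vertices of $R$ have degree at least $(\theta-6\xi)N$. Put $\sigma=\lfloor\xi N\rfloor/N\in[\xi/2,\xi]$. In the edge case, deleting a set $S$ of $\sigma N$ vertices of degree less than $(\theta-2\xi)N$ would give
\[
\frac{2e(R-S)}{N^2}\ge\theta-3\sqrt d-2\sigma(\theta-2\xi)>\theta(1-\sigma)^2,
\]
which is excluded.

In the spectral case, let $x\ge0$ be an eigenvector for $\rho(R)$ with $\sum x_v^2=N$. Suppose that $x_v^2<1-2\xi$ on a set $S$ of $\sigma N$ vertices, and put $\mu=\sum_{v\in S}x_v^2/N\le(1-2\xi)\sigma$. The restriction of $x$ to $R-S$ shows that
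\[
\Phi(R-S)\ge\Phi(R)\frac{1-2\mu}{(1-\mu)(1-\sigma)}\ge(\theta-3\sqrt d)(1+\xi\sigma)>\theta,
\]
which is again excluded. So $x_v^2\ge1-2\xi$ for all but at most $\xi N$ vertices. Consequently $\sum_v(x_v^2-1)_+=\sum_v(1-x_v^2)_+\le3\xi N$. Since $x_i\le1+(x_i^2-1)_+$, each of these vertices $v$ satisfies
\[
(1-2\xi)\rho(R)\le\rho(R)x_v=\sum_{i\sim v}x_i\le d_R(v)+3\xi N,
\]
which gives the asserted degree bound.

Delete the other vertices to obtain $R'$. Lemma \ref{lem:degree} applies to $R'$ with $k=(1/r+6\xi)N$ and $h\ge(1/r-6r\xi)N$. Recall that $n(F)\le(\frac12-\varepsilon)n$ and that all color classes have size at most $(1/r-\varepsilon)n$. Thus \eqref{eq:room} holds for every tight component of $R'$, rich or not.

Let $yy'$ be an edge given by Theorem \ref{thm:joint}, and let $Y$ be the common neighborhood of its ends. Then $Y$ spans more than $\omega_rn^{r-1}$ cliques of order $r-1$. Discard those that use an edge outside $G'$, or meet $V_0$, or meet a cluster outside $R'$, or meet a cluster with fewer than $2\xi\ell$ vertices in $Y$. At most $(d+\eta+3\xi)n^{r-1}$ cliques are discarded, so one remains. Its clusters form a clique $\{v_1,\dots,v_{r-1}\}$ of $R'$ with $|Y\cap V_{v_i}|\ge2\xi\ell$ for each $i$. Since $h>0$, it extends to an $r$-clique $\{v_1,\dots,v_r\}$ of $R'$.

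Apply Lemma \ref{lem:hom} to $F-u-u'$ and this clique. The homomorphism $\varphi$ satisfies \eqref{eq:load}, and it sends the neighbors of $u$ and $u'$ into $\{v_1,\dots,v_{r-1}\}$. For each such neighbor $u_i$ put $Y_i=Y\cap V_{\varphi(u_i)}$, which has at least $2\xi\ell\ge\xi\ell+b$ vertices. For every other $u_i$ put $Y_i=V_{\varphi(u_i)}\setminus\{y,y'\}$. Lemma \ref{lem:greedy} embeds $F-u-u'$, and sending $u,u'$ to $y,y'$ completes a copy of $F$.

\medskip
For sharpness, fix $\kappa\in(\kappa^*,1)$ and let $g=r\lfloor\kappa n/r\rfloor$. By Lemma \ref{lem:f} and Theorem \ref{thm:constructions}, there are $n$-vertex graphs without $C_g^{r-1}$ for which $\Phi$ tends to $f(\kappa)>\theta\ge\Phi(T_{n,r})$. So neither constant can be increased.
\end{proof}

\end{document}
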